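\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Me}{\mathcal{M}_\varepsilon^f}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}{Remark}

\title[Cercignani's conjecture up to saturation]{Cercignani's conjecture for the Boltzmann-Fermi-Dirac equation, up to saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Boltzmann-Fermi-Dirac equation, Cercignani's conjecture, entropy production, saturation, degenerate Fermi gas}

\begin{document}

\begin{abstract}
For collision kernels bounded below by $|v-v_*|^2$, we show that the Boltzmann-Fermi-Dirac entropy production is at least $c_*\rho\,(T-\frac25T_F)$ times the relative entropy. Here $\rho$, $T$ and $T_F$ are the density, temperature and Fermi temperature, and $c_*>0$ is a universal number obtained by compactness. The inequality holds for every quantum parameter $\e$, without the assumption $1-\e f\geq\kappa_0$ of earlier results, and its dependence on $(\rho,T,\e)$ is optimal. We also obtain almost linear inequalities for general kernels, with no smoothness or lower bound on the distribution, and a rate of relaxation for cutoff hard potentials at all temperatures.
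\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Two fermions can collide only if both outgoing states are vacant. The equation of Nordheim~\cite{Nordheim} and Uehling and Uhlenbeck~\cite{UU}, or Boltzmann-Fermi-Dirac (BFD) equation, expresses this through factors $1-\e f$ in the collision operator. These factors vanish where the gas is saturated, which is the main obstacle to quantifying its relaxation.

\medskip

\noindent For the classical Boltzmann operator, lower bounds on the entropy production by the relative entropy were proven by Toscani and Villani~\cite{TV} and Villani~\cite{Villani}. Borsoni~\cite{Borsoni} carried Villani's inequalities over to the BFD operator, for distributions that stay uniformly away from saturation. We remove this restriction, and we determine, up to a universal factor, the best constant in the linear inequality, from the classical limit down to zero temperature.

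\medskip

\noindent The remainder of this section sets the notation and reviews earlier work. Section~\ref{sec:main} contains the two inequalities (Theorems~\ref{th:quad} and~\ref{th:general}), the estimate behind them (Proposition~\ref{prop:key}) and an application to the equation (Corollary~\ref{cor:cv}). Proposition~\ref{prop:key} is proven in Section~\ref{sec:key} and the theorems in Section~\ref{sec:theorems}. Appendix~\ref{app} gathers the lemmas on the geometry of collisions.

\subsection{The Boltzmann-Fermi-Dirac operator}
Let $\e>0$ and $0\leq f\leq\e^{-1}$ on $\R^3$, and put $\bar f:=1-\e f$. A collision is described by $v,v_*\in\R^3$, $\sigma\in\Sb^2$ and
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
Stars and primes on a function indicate where it is evaluated. The homogeneous BFD equation is
\begin{equation}\label{eq:BFD}
\partial_tf=\iint_{\R^3\times\Sb^2}(b-a)\,B\dd v_*\dd\sigma,\qquad a:=ff_*\bar f'\bar f'_*,\qquad b:=f'f'_*\bar f\bar f_* .
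\end{equation}
Throughout the paper,
\[
z:=|v-v_*|,\quad s:=|v+v_*|,\quad p:=|v-v'|,\quad q:=|v-v'_*|,\quad \cos\vartheta:=\sigma\cdot\frac{v-v_*}{z},
\]
so that $p^2+q^2=z^2$ and $\sin\vartheta=2pq/z^2$. The kernel $B\geq0$ is a function of $z$ and $\cos\vartheta$. We shall use Carleman's representation: for fixed $v$,
\begin{equation}\label{eq:carleman}
\mathrm dv_*\dd\sigma=\frac4{zp}\dd v'\dd S(v_*),
\end{equation}
where $\mathrm dS$ is the area on the plane $\Pi$ through $v'$ orthogonal to $v-v'$. We write $\|f\|_{L^1_r}=\int|f|(1+|v|^2)^{r/2}\dd v$.

\subsection{Macroscopic quantities and equilibria}\label{sub:macro}
For $f\in L^1_2\setminus\{0\}$, set
\[
\rho=\int f\dd v,\qquad\rho u=\int fv\dd v,\qquad3\rho T=\int f|v-u|^2\dd v,\qquad T_F=\frac12\Big(\frac{3\e\rho}{4\pi}\Big)^{2/3}.
\]
A \emph{Fermi-Dirac statistics} is a function $m=e^\ell/(1+\e e^\ell)$ where $e^\ell$ is a Maxwellian. A \emph{Fermi ball} is $\e^{-1}$ times the indicator function of a ball. We use the following results of Lu~\cite{Lu} (see also~\cite{Lu22}), valid for $0\leq f\leq\e^{-1}$ in $L^1_2\setminus\{0\}$.
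\begin{itemize}
\item One has $T\geq\frac25T_F$, with equality exactly for Fermi balls.
\item If $T>\frac25T_F$, a unique Fermi-Dirac statistics $\Me$ has the same $\rho,u,T$ as $f$.
\item If $a=b$ almost everywhere, then $f$ is a Fermi-Dirac statistics or a Fermi ball.
\end{itemize}
For $\e=0$, the last hypothesis forces $f$ to be a Maxwellian (see~\cite{Review}). We call $f$ \emph{admissible} if $0\leq f\leq\e^{-1}$, $f\in L^1_2\setminus\{0\}$ and $f$ is not a Fermi ball. We then define
\[
\Theta:=\rho\Big(T-\frac25T_F\Big)>0 .
\]
Up to a factor $\frac32$, this is the kinetic energy of $f$ in excess of that of the Fermi ball with the same $\rho$ and $u$. We say that $f$ is \emph{normalized} if $(\rho,u,T)=(1,0,1)$. In that case $\e<\e_{\rm sat}:=\frac{4\pi}35^{3/2}$.

\subsection{Fermi-Dirac entropy}
Let $H_\e(f)=\int(f\log f+\e^{-1}\bar f\log\bar f)\dd v$ and $H_\e[f|\Me]=H_\e(f)-H_\e(\Me)$. For any Fermi-Dirac statistics $m$, put
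\[
d(f,m):=f\log\frac fm+\e^{-1}\bar f\log\frac{\bar f}{\bar m}\geq0 .
\]
As $\log(m/\bar m)$ is a combination of $1,v,|v|^2$, we have $\int d(f,m)=H_\e[f|\Me]+\int d(\Me,m)$. Hence
\begin{equation}\label{eq:min}
H_\e[f|\Me]=\min_m\int_{\R^3}d(f,m)\dd v .
\end{equation}
We compare $d$ with the Hellinger-type quantity
\[
\delta(f,m):=w^2+\e^{-1}\bar w^2,\qquad w:=\sqrt f-\sqrt m,\qquad\bar w:=\sqrt{\bar f}-\sqrt{\bar m}.
\]
It satisfies
\begin{equation}\label{eq:delta}
\delta\leq2|f-m|,\qquad\delta\leq\frac{5w^2}{\bar m},\qquad d\leq C\Big(1+\log_+f+\log_+\frac1m+\log\frac1{\bar m}\Big)\delta .
\end{equation}
The first bound comes from $(\sqrt x-\sqrt y)^2\leq|x-y|$, and the second from $\sqrt{\bar m}\,|\bar w|\leq\e|f-m|\leq2\sqrt\e|w|$. For the third, write $d=mj(f/m)+\e^{-1}\bar mj(\bar f/\bar m)$, where $j(t)=t\log t-t+1\leq C(1+\log_+t)(\sqrt t-1)^2$.

\subsection{Entropy production}
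Let $\Psi(a,b)=(a-b)\log(a/b)\in[0,\infty]$, with $\Psi(0,0)=0$. The entropy production is
\begin{equation}\label{eq:D}
\D_\e(f):=\frac14\iiint\Psi(a,b)\,B\dd v\dd v_*\dd\sigma\ \geq\ \iiint(\sqrt a-\sqrt b)^2B\dd v\dd v_*\dd\sigma .
\end{equation}
Replacing $f$ by $\rho^{-1}T^{3/2}f(u+\sqrt T\,\cdot)$ and $\e$ by $\e\rho T^{-3/2}$ normalizes $f$. This divides the relative entropy by $\rho$, $\Theta$ by $\rho T$ and, when $B=z^2$, the entropy production by $\rho^2T$.

\subsection{Cercignani's conjecture and saturation}
Cercignani~\cite{Cercignani} asked whether the entropy production dominates a multiple of the relative entropy. For the classical operator this fails for cutoff kernels of sub-quadratic growth~\cite{BC} and holds when $B\geq1+z^2$~\cite{Villani}. In~\cite[Theorem 1]{Borsoni}, $H_\e[f|\Me]$ is bounded by the classical relative entropy of $f/\bar f$. For $B\geq1+z^2$, this leads in~\cite[Corollary 3]{Borsoni} to
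\begin{equation}\label{eq:borsoni}
1-\e f\geq\kappa_0\quad\Longrightarrow\quad\D_\e(f)\geq\frac{2\pi}7\kappa_0^5\min(1,T)\,\rho\,T_*(f)\,H_\e[f|\Me],
\end{equation}
where $T_*(f)$ is the smallest directional temperature. The same corollary extends the sub-quadratic counter-example to fermions. It also gives an inequality with exponent $1+\alpha$ for general kernels, under the same hypothesis together with a pointwise lower bound, moments and Sobolev bounds.

\medskip

\noindent The hypothesis in~\eqref{eq:borsoni} is hard to check along solutions. Borsoni and Lods~\cite{BL} did so for hard potentials of order $\beta\in(0,1]$, when $\e$ is small in terms of the initial datum, and showed that the relative entropy is $O(t^{-1/\beta})$. For general data, Liu and Lu~\cite{LiuLu} proved strong convergence without a rate, and An and Park~\cite{AP} obtained lower bounds on $1-\e f$ that are not uniform in time or velocity. Alonso and Lods~\cite{AL} recently proved that a uniform gap does appear for the fermionic Fokker-Planck equation, using its parabolic structure.

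\medskip

\noindent\textbf{Our aim is an inequality that requires nothing beyond Pauli's bound $0\leq f\leq\e^{-1}$.} The comparison of entropy productions used in~\cite{Borsoni} loses a factor $\kappa_0^4$, so we work on $\D_\e$ directly.

\section{Main results}\label{sec:main}

\subsection{Entropy-entropy production inequalities}

\begin{theorem}\label{th:quad}
There are universal constants $c_*,C_*>0$ with the following properties.

\smallskip
$\bullet$ \textbf{Super-quadratic kernels.} If $B\geq|v-v_*|^2$, then for every $\e>0$ and every admissible $f$,
\begin{equation}\label{eq:main}
\D_\e(f)\geq c_*\,\rho\Big(T-\frac25T_F\Big)H_\e[f|\Me].
\end{equation}

$\bullet$ \textbf{Optimality.} If $B=|v-v_*|^2$, then for all $\e,\rho>0$, $u\in\R^3$ and $T>\frac25T_F$, there is an admissible $f\neq\Me$ with these macroscopic quantities such that
\[
\D_\e(f)\leq C_*\,\rho\Big(T-\frac25T_F\Big)H_\e[f|\Me].
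\]
\end{theorem}

\noindent If $1-\e f\geq\kappa_0$, Lu's bound applied with $\e/(1-\kappa_0)$ gives $\Theta\geq\frac23\kappa_0\rho T$. So even in the setting of~\eqref{eq:borsoni}, the theorem replaces $\kappa_0^5$ by $\kappa_0$ and $\min(1,T)T_*(f)$ by $T$. On the other hand, the constant in~\eqref{eq:borsoni} is fully explicit, whereas our proof gives no numerical value for $c_*$. In a cold gas, $\Theta$ is of the order of the square of the thermodynamic temperature. Thus~\eqref{eq:main} is a nonlinear counterpart of the quadratic law for relaxation rates in Fermi liquid theory~\cite{AK}.

\begin{theorem}\label{th:general}
\textbf{General kernels.} Assume $B\geq B_0\min(z^{\beta_+},z^{-\beta_-})$ with $B_0>0$ and $\beta_\pm\geq0$. Let $\alpha>0$ and $r=2+(2+\beta_-)/\alpha$. For every $\e>0$ and every admissible $f\in L^1_r$,
\[
\D_\e(f)\geq K\,\big(\Theta\,H_\e[f|\Me]\big)^{1+\alpha},
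\]
where $K>0$ depends only on $\alpha,B_0,\beta_\pm,\rho,T$ and upper bounds on $\|f\|_{L^1_r}$ and $\|f\|_\infty$.
\end{theorem}

\noindent Since $\|f\|_\infty\leq\e^{-1}$, a single moment bound suffices when $\e$ is fixed.

\begin{remark}
Formula~\eqref{eq:min} also sharpens the entropy comparison of~\cite[Theorem 1]{Borsoni}. Assume $\bar f>0$ and $g:=f/\bar f\in L^1_2$, let $M$ be the Maxwellian associated to $g$, and take $m=M/(1+\e M)$. Then $d(f,m)=f\log(g/M)+\e^{-1}\log(\bar f(1+\e M))$, and $\log t\leq t-1$ gives
\[
H_\e[f|\Me]\leq\int_{\R^3}(1-\e f)\Big(g\log\frac gM-g+M\Big)\dd v .
\]
The cited theorem is this inequality without the weight $1-\e f$.
\end{remark}

\subsection{A Hellinger-type inequality}
For $k\geq0$ and $A\geq1$, define
\[
\E_k(f):=\iiint z^2\min(1,z)^k(\sqrt a-\sqrt b)^2\dd v\dd v_*\dd\sigma,\qquad L_A(f):=\int_{\{f>A\}}f\log f\dd v .
\]

\begin{proposition}\label{prop:key}
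There is a constant $C(k,A)$ such that, for every $\e>0$ and every normalized admissible $f$,
\[
\Theta\,H_\e[f|\Me]\leq C(k,A)\big(\E_k(f)+L_A(f)\big).
\]
\end{proposition}

\subsection{Convergence towards equilibrium}
Let $B=z^\beta\,\mathsf b(\cos\vartheta)$, where $0<\beta\leq2$ and $\mathsf b\in L^1(-1,1)$ is even, with $\mathsf b\geq B_0>0$. By~\cite[Theorems 1.1 and 1.6]{AP}, applied to $\e f$, each admissible $f^{in}$ gives rise to a unique solution of~\eqref{eq:BFD} that conserves $\rho,u,T$. Its relative entropy $H(t)$ satisfies $H(t)=H(0)-\int_0^t\D_\e(f)$. Moreover $\sup_{t\geq1}\int f(t)e^{c|v|^\beta}\dd v\leq C$, with $c,C>0$ depending only on $B,\e,\rho,u,T$.

\begin{corollary}\label{cor:cv}
For such kernels, every $\e>0$ and every admissible $f^{in}$,
\[
H(t)\leq C\exp(-c\,t^{\beta/2}),\qquad t\geq0,
\]
where $c,C>0$ depend only on $B,\e,\rho,T$. If $\beta=2$, then $H(t)\leq e^{-c_*B_0\Theta t}H(0)$.
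\end{corollary}

\noindent A rate in $L^1_2$ follows from $\|f-\Me\|^2_{L^1_2}\leq8\|\Me\|_{L^1_4}H_\e[f|\Me]$, see~\cite[Section 6]{Borsoni}.

\begin{proof}
Normalize $f$. Proposition~\ref{prop:key} with $A=\max(1,\e^{-1})$ gives $H\leq C\E_0(f)\leq48\pi C$ at all times. The case $\beta=2$ then follows from Theorem~\ref{th:quad}. Let $\beta<2$ and $t\geq1$. Split $\E_0$ at $z=R$, and use $(\sqrt a-\sqrt b)^2\leq ff_*+f'f'_*$ and the exponential moment where $z>R$. This gives
\[
H\leq C_1R^{2-\beta}\D_\e(f)+C_1e^{-c_1R^\beta}\qquad\text{for all }R>0,
\]
and we may assume $H\leq C_1$. While $H>0$, put $Y=\log(2C_1/H)$ and choose $c_1R^\beta=Y$. Then $\frac{\mathrm dY}{\mathrm dt}=\D_\e(f)/H\geq cY^{1-2/\beta}$, so that $Y^{2/\beta}\geq c(t-1)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:key}

\noindent We follow the general scheme of Bianchi and Egnell~\cite{BE}: a sequence of counter-examples must approach an equilibrium, and a local inequality then gives a contradiction. To include the zero temperature limit, we dilate the energy around the Fermi sphere, as is customary in Fermi liquid theory~\cite{AK}. See also Anwasia and Ars\'enio~\cite{AA2} for hydrodynamic limits in this regime. The numbers $k$ and $A$ are fixed in this section.

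\subsection{Energy variables}
For $\theta\in(0,1]$ we write $v=\sqrt{1+\theta\xi}\;\omega$ and identify $v$ with $x=(\omega,\xi)\in\Sigma:=\Sb^2\times\R$. A collision has four \emph{vertices} $x,x_*,x',x'_*$, with $\xi+\xi_*=\xi'+\xi'_*$. Set $K_R:=\{|\xi|\leq R\}$, $\Delta\psi:=\psi'+\psi'_*-\psi-\psi_*$, and
\[
\mathrm d\lambda_\theta:=\frac{\mathrm dv}\theta=\frac12(1+\theta\xi)_+^{1/2}\dd\omega\dd\xi,\qquad
\mathrm d\mu_\theta:=\frac{z^2\min(1,z)^k}{\theta^3}\dd v\dd v_*\dd\sigma,\qquad\chi:=\frac{s\sin^2\vartheta}{s+z}\leq1 .
\]
Both $\mu_\theta$ and $\chi$ are invariant under $x\leftrightarrow x_*$, under $x'\leftrightarrow x'_*$ and under $(x,x_*)\leftrightarrow(x',x'_*)$. We have $\theta(2\xi'-\xi-\xi_*)=z\,(v+v_*)\cdot\sigma$. Hence, if $\phi$ is the azimuth of $\sigma$ around $v+v_*$, measured from $v$,
\begin{equation}\label{eq:F1}
\mathrm d\mu_\theta=\frac{2z}s\min(1,z)^k\dd\lambda_\theta(x)\dd\lambda_\theta(x_*)\dd\xi'\dd\phi,\qquad\theta|2\xi'-\xi-\xi_*|\leq zs .
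\end{equation}
Since $zs\geq\theta|\xi-\xi_*|$, every $\xi'$ between $\xi$ and $\xi_*$ is allowed. We use the same formulas to define $\lambda_0$ and $\mu_0$. In that case $v=\omega$, $\xi'$ ranges over $\R$, and $(\omega',\omega'_*)$ is the image of $(\omega,\omega_*)$ under the rotation of angle $\phi$ around $\omega+\omega_*$.

\medskip

\noindent From now on, $(\theta_n)$ is either identically $1$ or tends to $0$. We write $\lambda_n,\mu_n$ for the corresponding measures, and $\lambda_\infty,\mu_\infty$ for those of $\lim\theta_n$. On each $K_R$, $\mathrm d\lambda_n/\mathrm d\lambda_\infty\to1$ uniformly. The next lemma is proven in Appendix~\ref{app}.

\begin{lemma}\label{lem:geom}
The constants $c,C>0$ below do not depend on $\theta\in(0,1]$.

\emph{(i)} For any three distinct vertices $x_i,x_j,x_l$ and nonnegative functions $g_1,g_2,\zeta$,
\[
\int g_1(x_i)\,g_2(x_j)\,\zeta(\xi_l)\,\chi\dd\mu_\theta\leq C\|g_1\|_{L^1(\lambda_\theta)}\|g_2\|_{L^1(\lambda_\theta)}\|\zeta\|_{L^1(\R)}.
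\]

\emph{(ii)} Let $\mathcal I:=\{|2\xi'-\xi-\xi_*|\leq\frac12|\xi-\xi_*|\}$. For $G\geq0$,
\[
\int_{\mathcal I}G(x,x_*)\,\chi\dd\mu_\theta\geq c\iint_{\{3z\geq\max(1,s)\}}G\,|\xi-\xi_*|\dd\lambda_\theta(x)\dd\lambda_\theta(x_*).
\]

\emph{(iii)} Let $\Phi$ be continuous on $K_R^4$. The two-vertex marginals of $\Phi\one_{K_R^4}\mu_n$ and of $\chi\one_{K_R^4}\mu_n$ have densities with respect to $\lambda_\infty\otimes\lambda_\infty$. They converge in $L^1$ to the corresponding densities for $\mu_\infty$.
\end{lemma}

\noindent The densities in (iii) are equi-integrable, so the theorems of Lusin and Egorov give two consequences.
\begin{itemize}
\item[(C1)] If $g_n\to g$ in measure on $K_R$, and uniformly bounded continuous functions $F_n$ converge locally uniformly to $F$, then $\int_{K_R^4}F_n(g_n,g_{n*},g_n',g'_{n*})\dd\mu_n\to\int_{K_R^4}F(g,g_*,g',g'_*)\dd\mu_\infty$.
\item[(C2)] If $Z_n\rightharpoonup0$ weakly-$*$ in $L^\infty(K_R^2)$ and $Y\in L^\infty(K_R^2)$, then $\int_{K_R^4}Z_n(x_i,x_j)Y(x',x'_*)\dd\mu_n\to0$ for any two distinct vertices $x_i,x_j$.
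\end{itemize}
Next, apply (ii) with the partners $0\leq\xi_*\leq1$, $v\cdot v_*\leq0$, for which $z\geq\max(1,s)$. Together with (i), this gives, for $R\geq1$ and $g\geq0$,
\begin{equation}\label{eq:freq}
c\int_{K_R}g\dd\lambda_n\leq\int_{K_R^4}g(x)\,\chi\dd\mu_n\leq C_R\int_{K_R}g\dd\lambda_n .
\end{equation}

\subsection{A sequence of counter-examples}
Suppose that the proposition fails. Then there are $\e_n$ and normalized admissible $f_n$ for which its left-hand side exceeds $n(\E_k(f_n)+L_A(f_n))$. We extract subsequences without changing notation, and constants never depend on $n$. There are two cases.

\medskip

\noindent\textbf{Case I: $\e_n\to\e_\infty\in[0,\e_{\rm sat})$.} We set $\theta_n=1$, $f^0=0$ and $L_n=L_A(f_n)$.

\medskip

\noindent\textbf{Case II: $\e_n\to\e_{\rm sat}$.} We replace $f_n$ by $\e_nf_n(r_n\,\cdot)$, where $r_n=(3\e_n/4\pi)^{1/3}\to\sqrt5$. This changes $\Theta$, the relative entropy and $\E_k$ by factors bounded above and below. Now $\e_n=\e_\infty=1$, $\rho=4\pi/3$ and $u=0$. We set $\theta_n=\sqrt{3\Theta}\to0$, $f^0=\one_{|v|<1}=\one_{\xi<0}$ and $L_n=0$. Since $3\Theta=\int(|v|^2-1)(f_n-f^0)\dd v$ and this integrand is nonnegative,
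\begin{equation}\label{eq:constraints}
\int(f_n-f^0)\dd\lambda_n=0,\qquad\int v\,(f_n-f^0)\dd\lambda_n=0,\qquad\int|\xi|\,|f_n-f^0|\dd\lambda_n=1 .
\end{equation}

\medskip

\noindent In both cases, put
\[
H_n:=\min_m\int d(f_n,m)\dd\lambda_n,\qquad E_n:=\int(\sqrt a-\sqrt b)^2\dd\mu_n ,
\]
with $a,b$ computed from $f_n$. The relative entropy is $\theta_nH_n$, $\E_k(f_n)=\theta_n^3E_n$, and $\Theta$ is comparable to $\theta_n^2$. Therefore
\begin{equation}\label{eq:contra}
H_n>c\,n\,(E_n+L_n),\qquad\int(1+|\xi|)\,|f_n-f^0|\dd\lambda_n\leq C .
\end{equation}

\noindent Given a compact set $\mathcal P\subset\R\times\R^3\times(0,\infty)$, we say that $m$ has \emph{parameters in $\mathcal P$} if
\[
m=\frac{e^\ell}{1+\e_ne^\ell},\qquad\ell=\alpha_0+\alpha_1\cdot v-\tau\xi,\qquad(\alpha_0,\alpha_1,\tau)\in\mathcal P .
\]
As $|v|^2\leq1+|\xi|$, such statistics satisfy $m\leq C$, $|\ell|\leq C(1+|\xi|)$ and $|m-f^0|\leq Ce^{-c|\xi|}$. On $\{f_n>A\}$ we have $\delta\leq Cf_n$, so~\eqref{eq:delta} yields
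\begin{equation}\label{eq:Hdelta}
H_n\leq C\int(1+|\xi|)\,\delta(f_n,m)\dd\lambda_n+CL_n .
\end{equation}
Taking $\ell=-\xi$ and using $\delta\leq2|f_n-m|$, we get $H_n\leq C+CL_n$. By~\eqref{eq:contra}, $H_n$ is bounded, and so
\[
E_n\to0,\qquad L_n\to0 .
\]

\subsection{Control of the tails}

\begin{lemma}\label{lem:tail}
Fix $\mathcal P$. There are $C,R_0,n_0$ such that, for $R\geq R_0$, $n\geq n_0$ and $m$ with parameters in $\mathcal P$,
\begin{align}
\int_{|\xi|\geq R}|\xi|\,|f_n-f^0|\dd\lambda_n&\leq CE_n+CR^{-2},\label{eq:tight}\\
\int_{|\xi|\geq R}|\xi|\,\delta(f_n,m)\dd\lambda_n&\leq CE_n+CR^{-1}\int\delta(f_n,m)\dd\lambda_n .\label{eq:tail}
\end{align}
\end{lemma}

\begin{proof}
Write $f=f_n$. We first treat the region $\xi\geq R$, with $R\geq100$. Let
\[
\mathcal T:=\mathcal I\cap\{\xi\geq R,\ |\xi_*|\leq5\}.
\]
On $\mathcal T$ we have $\xi/5\leq\xi',\xi'_*\leq\xi$. Also, $\int_{\xi\geq R/5}f\dd\lambda_n\leq C/R$ by~\eqref{eq:contra}.

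For each $x$ with $\xi\geq R$, there is a set $W\subset K_5$ of partners $x_*$ on which $3z\geq\max(1,s)$, and such that $\int_Wf\dd\lambda_n\geq\frac12$. In Case I, take $W=\{|v_*|^2\leq6\}$. In Case II, take $W=\{-2\leq\xi_*\leq-1,\ v\cdot v_*\leq0\}$, for which $\lambda_n(W)\to\pi$ and $\int_W(1-f)\dd\lambda_n\leq1$.

Put $P=(f_*\bar f'\bar f'_*)^{1/2}$. Since $\e_nf_*\leq1$, we have $P^2\geq f_*-f'-f'_*$. Apply Lemma~\ref{lem:geom}(ii) to the first term and Lemma~\ref{lem:geom}(i) to the other two. For integrable $g\geq0$ and $R$ large, this gives
\begin{equation}\label{eq:loss}
\int_{\mathcal T}g(x)P^2\chi\dd\mu_n\geq\int_{\xi\geq R}\Big(c\,\xi-\frac CR\Big)g\dd\lambda_n\geq\frac c2\int_{\xi\geq R}\xi\,g\dd\lambda_n .
\end{equation}
Take $g=f$. We have $fP^2=a\leq2(\sqrt a-\sqrt b)^2+2f'f'_*$, and $\int_{\mathcal T}f'f'_*\chi\dd\mu_n\leq CR^{-2}$ by Lemma~\ref{lem:geom}(i). This gives~\eqref{eq:tight} on $\xi\geq R$.

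Now take $g=w^2$. A superscript $m$ indicates that $f$ is replaced by $m$. As $a^m=b^m$,
\[
wP=(\sqrt a-\sqrt b)+(\sqrt b-\sqrt{b^m})+\sqrt m\,(P^m-P).
\]
Replacing one factor at a time, we find
\begin{gather*}
|P-P^m|\leq|w_*|+\sqrt{m_*}\,(|\bar w'|+|\bar w'_*|),\\
|\sqrt b-\sqrt{b^m}|\leq|w'|\sqrt{f'_*}+\sqrt{m'}\,|w'_*|+\sqrt{m'm'_*}\,(|\bar w|+|\bar w_*|).
\end{gather*}
Since $m$ and $\e_n$ are bounded,
\[
w^2P^2\leq C\Big[(\sqrt a-\sqrt b)^2+\delta'f'_*+(m+m')(\delta+\delta_*+\delta'+\delta'_*)\Big].
\]
We integrate over $\mathcal T$ against $\chi\dd\mu_n$ and use Lemma~\ref{lem:geom}(i). The term $\delta'f'_*$ contributes at most $CR^{-1}\int\delta\dd\lambda_n$. On $\mathcal T$ we have $m+m'\leq Ce^{-cR}e^{-c|\xi_j|}e^{-c|\xi_l|}$ for any two vertices, so the last term contributes at most $Ce^{-cR}\int\delta\dd\lambda_n$. For $R$ large, $\bar m\geq\frac12$ on $\xi\geq R$, so $\delta\leq10w^2$ there. This gives~\eqref{eq:tail} on $\xi\geq R$.

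The region $\xi\leq-R$ occurs only in Case II, where $\e_n=1$. There we repeat the argument with $(1-f,1-m,-\xi)$ in place of $(f,m,\xi)$. This exchanges $a$ and $b$, and preserves $\delta$ and the statements (i) and (ii) of Lemma~\ref{lem:geom}. The partners are now $W=\{1\leq\xi_*\leq2,\ v\cdot v_*\leq0\}$, on which $z\geq\max(1,s)$ because $|v_*|\geq1$.
\end{proof}

\subsection{Strong compactness}
We obtain compactness from the level sets of $f_n$. Using positivity of the collision form to avoid passing to the limit in the higher-order terms is an idea of Liu and Lu~\cite{LiuLu}.

\begin{lemma}\label{lem:compact}
Along a subsequence, $f_n\to f$ in $L^1(K_R,\lambda_\infty)$ for every $R$. The limit satisfies $a=b$ $\mu_\infty$-almost everywhere, with quantum parameter $\e_\infty$.
\end{lemma}

\begin{proof}
Fix an integer $R$; a diagonal extraction will then conclude. For bounded $X,Y$ on $K_R^2$, let
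\[
\langle X,Y\rangle_n:=\int_{K_R^4}X(x,x_*)\,Y(x',x'_*)\dd\mu_n .
\]
Given $v+v_*$ and $z$, the directions of $v-v_*$ and $v'-v'_*$ are independent and uniform under $\mu_n$. This symmetric form is therefore positive semi-definite, and so is its limit $\langle\cdot,\cdot\rangle_\infty$.

If $f,f_*\geq t_1>t_2\geq f',f'_*$, then $\sqrt a-\sqrt b\geq t_1(1-\e t_2)-t_2(1-\e t_1)=t_1-t_2$. Put $g_n=\one_{f_n>t}$ and $N_n(t)=\langle g_n\otimes g_n,(1-g_n)\otimes(1-g_n)\rangle_n$. Then
\[
\int_0^\infty N_n(t)\dd t=\int_{K_R^4}\big(\min(f_n,f_{n*})-\max(f'_n,f'_{n*})\big)_+\dd\mu_n\leq C_R\sqrt{E_n}\to0 .
\]
After extraction, for all $t$ in a countable dense subset of $(0,\infty)$, $N_n(t)\to0$ and $g_n$ has a weak-$*$ limit $g$. Fix such a $t$ and set
\[
X=g\otimes g,\quad Y=(1-g)\otimes(1-g),\quad Z_n=g_n\otimes g_n-X,\quad S_n=(g_n-g)(x)+(g_n-g)(x_*).
\]
Then $(1-g_n)\otimes(1-g_n)=Y+Z_n-S_n$, so that
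\[
N_n(t)=\langle X,Y\rangle_n+\langle Z_n,X+Y\rangle_n+\langle Z_n,Z_n\rangle_n-\langle g_n\otimes g_n,S_n\rangle_n .
\]
The second term tends to $0$ by (C2), and the third is nonnegative. By (C2) again,
\[
\langle S_n,S_n\rangle_n=4\int_{K_R^4}(g_n-g)(x)\,(g_n-g)(x')\dd\mu_n\to0,
\]
so the fourth term tends to $0$ by the Cauchy-Schwarz inequality. With (C1), we conclude that $\langle X,Y\rangle_\infty=0$.

Let $G=g(1-g)$. Both $X$ and $Y$ dominate $G\otimes G$, so $\langle G\otimes G,G\otimes G\rangle_\infty=0$. By Cauchy-Schwarz, $\langle G\otimes G,1\rangle_\infty=0$. The $(x,x_*)$-marginal of $\one_{K_R^4}\mu_\infty$ has a positive density almost everywhere on $K_R^2$, by~\eqref{eq:F1}. Hence $G=0$. Thus $g$ is an indicator function, and $g_n\to g$ strongly in $L^1(K_R)$.

For each $M$, the function $\min(f_n,M)=\int_0^M\one_{f_n>t}\dd t$ is approximated by Riemann sums uniformly in $n$, so it converges in $L^1(K_R)$. The sequence $(f_n)$ is equi-integrable, since $L_n\to0$ in Case I and $f_n\leq1$ in Case II. It therefore converges in $L^1(K_R)$. Finally, $\int_{K_R^4}(a+b)\dd\mu_n\leq C_R$, so $\int_{K_R^4}|a-b|\dd\mu_n\leq C_R\sqrt{E_n}$. We conclude by applying (C1) to $\min(1,|a-b|)$.
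\end{proof}

\subsection{Identification of the limit}

\begin{lemma}\label{lem:limit}
We have $f=e^{\ell_\infty}/(1+\e_\infty e^{\ell_\infty})$, where $\ell_\infty=\alpha_0-\tau\xi$ for some $\alpha_0\in\R$ and $\tau>0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:tight}, the moment constraints pass to the limit. In Case I, $f$ is normalized, and it is not a Fermi ball because $\e_\infty<\e_{\rm sat}$. The classification recalled in Subsection~\ref{sub:macro} gives the result.

In Case II, $f:\Sigma\to[0,1]$ satisfies~\eqref{eq:constraints} with $\lambda_0$ and $v=\omega$. For almost every $\omega,\omega_*$ and all $\eta\in\R$, the integrals
\[
y(\omega)=\int_\R(f-f^0)\dd\xi,\quad U(\eta)=\int_\R f(\omega,\xi)f(\omega_*,\eta-\xi)\dd\xi,\quad V(\eta)=\int_\R\bar f(\omega,\xi)\bar f(\omega_*,\eta-\xi)\dd\xi
\]
converge. Define $U',V'$ in the same way from $\omega',\omega'_*$. The identity $ff_*-\bar f\bar f_*=f+f_*-1$ gives
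\[
U(\eta)-V(\eta)=y+y_*-\eta .
\]
Integrating $a=b$ in $\xi'$, and then in $\xi$ with $\eta=\xi+\xi_*$ fixed, we get almost everywhere
\begin{equation}\label{eq:UV}
ff_*\,V'(\xi+\xi_*)=\bar f\bar f_*\,U'(\xi+\xi_*),\qquad UV'=VU' .
\end{equation}
For $\eta$ strictly between $y+y_*$ and $y'+y'_*$, the differences $U-V$ and $U'-V'$ have opposite signs, which is incompatible with $UV'=VU'$. Hence $\Delta y=0$. By Lemma~\ref{lem:inv} in Appendix~\ref{app}, $y$ is affine in $\omega$. The first two constraints in~\eqref{eq:constraints} then give $y=0$.

Thus $V'(\eta)-U'(\eta)=\eta$. The first relation in~\eqref{eq:UV} now shows that, for almost every $(x,x_*)$,
\[
\xi+\xi_*>0\implies f+f_*\leq1,\qquad\qquad\xi+\xi_*<0\implies f+f_*\geq1 .
\]
Let $t_1<t_2$. For almost every $x_*$ with $t_1<-\xi_*<t_2$, we obtain
\[
\operatorname*{ess\,sup}_{\xi>t_2}f\leq1-f(x_*)\leq\operatorname*{ess\,inf}_{\xi<t_1}f .
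\]
So $f$ agrees almost everywhere with a nonincreasing function of $\xi$ alone.

Consider the interval $J=\{\xi:0<f<1\}$. If it had length zero, $y=0$ would force $f=f^0$, contradicting the third constraint in~\eqref{eq:constraints}. The relation $a=b$ shows that $\xi'+\xi'_*-\xi_*\in J$ for almost all $\xi_*,\xi',\xi'_*\in J$. Therefore $J=\R$. The function $\log(f/\bar f)$ is then locally bounded and annihilated by $\Delta$, so it is affine in $\xi$ by Lemma~\ref{lem:inv}. Its slope is negative because $f-f^0$ is integrable.
\end{proof}

\subsection{Final proof of Proposition~\ref{prop:key}}
Let $\mathcal P$ be a compact neighbourhood of $(\alpha_0,0,\tau)$. By~\eqref{eq:tail} and~\eqref{eq:Hdelta}, we can fix $R$ so large that
\begin{equation}\label{eq:reduction}
H_n\leq C(E_n+L_n)+C\int_{K_R}\delta(f_n,m)\dd\lambda_n
\end{equation}
for all large $n$ and all $m$ with parameters in $\mathcal P$. Constants may now depend on $R$. Let $h_n=\log(f_n/\bar f_n)\in[-\infty,\infty]$, and
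\[
\Omega_n=K_R\cap\{|h_n-\ell_\infty|>1\},\qquad\widetilde\Omega_n=K_R\cap\{|h_n-\ell_\infty|>\tfrac14\}.
\]
By Lemmas~\ref{lem:compact} and~\ref{lem:limit}, $h_n\to\ell_\infty$ in measure on $K_R$, so $\lambda_n(\widetilde\Omega_n)\to0$.

\medskip

\noindent We first estimate $\Omega_n$, which contains all saturated points of $K_R$. Consider a collision with $x\in\Omega_n$ and the three other vertices in $K_R\setminus\widetilde\Omega_n$. Omitting the index $n$, we have
\[
\sqrt a-\sqrt b=(f_*\bar f'\bar f'_*)^{1/2}\Big(\sqrt f-e^{t/2}\sqrt{\bar f}\Big),\qquad t:=h'+h'_*-h_* .
\]
The first factor is bounded below. Since $\Delta\ell_\infty=0$, we have $|t-\ell_\infty(x)|\leq\frac34$, hence $|h(x)-t|\geq\frac14$. The second factor is therefore at least $(1-e^{-1/8})\max(\sqrt f,e^{t/2}\sqrt{\bar f})$ in absolute value. As $\e f+\bar f=1$, it follows that $(\sqrt a-\sqrt b)^2\geq c(1+f)$. Integrating over these collisions with~\eqref{eq:freq} and Lemma~\ref{lem:geom}(i), we get
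\[
\big(c-C\lambda_n(\widetilde\Omega_n)\big)\int_{\Omega_n}(1+f_n)\dd\lambda_n\leq CE_n .
\]
Hence, for large $n$,
\begin{equation}\label{eq:bad}
\int_{\Omega_n}(1+f_n)\dd\lambda_n\leq CE_n .
\end{equation}

\noindent Let $\psi_n=h_n-\ell_\infty$ on $K_R\setminus\Omega_n$ and $\psi_n=0$ on $\Omega_n$. When all four vertices lie in $K_R\setminus\Omega_n$, we have $(\sqrt a-\sqrt b)^2=a\,(1-e^{\Delta\psi_n/2})^2\geq c(\Delta\psi_n)^2$. On the rest of $K_R^4$ we use $|\Delta\psi_n|\leq4$ with~\eqref{eq:freq} and~\eqref{eq:bad}. Thus
\[
\int_{K_R^4}(\Delta\psi_n)^2\chi\dd\mu_n\leq CE_n .
\]
Lemma~\ref{lem:gap} in Appendix~\ref{app} provides a combination $\tilde\ell_n$ of $1,v,\xi$ such that $\int_{K_R}(\psi_n-\tilde\ell_n)^2\dd\lambda_n\leq CE_n$. Since $\psi_n\to0$ in $L^2(K_R)$, the coefficients of $\tilde\ell_n$ tend to $0$. For large $n$, the statistics $m_n$ defined by $\ell_\infty+\tilde\ell_n$ thus has parameters in $\mathcal P$.

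By~\eqref{eq:delta}, $\delta(f_n,m_n)\leq C(\psi_n-\tilde\ell_n)^2$ on $K_R\setminus\Omega_n$, and $\delta(f_n,m_n)\leq C(1+f_n)$ on $\Omega_n$. Hence $\int_{K_R}\delta(f_n,m_n)\dd\lambda_n\leq CE_n$. Now~\eqref{eq:reduction} gives $H_n\leq C(E_n+L_n)$, which contradicts~\eqref{eq:contra} for large $n$.\qed

\section{Proof of Theorems~\ref{th:quad} and~\ref{th:general}}\label{sec:theorems}

\subsection{Super-quadratic kernels}
By scaling we may assume that $B=z^2$ and that $f$ is normalized. Since $\E_0(f)\leq\D_\e(f)$, inequality~\eqref{eq:main} follows from Proposition~\ref{prop:key} and the next lemma.

\begin{lemma}
There are universal constants $A\geq4$ and $C$ such that $L_A(f)\leq C\D_\e(f)$ when $B=z^2$, for every $\e>0$ and every normalized admissible $f$.
\end{lemma}

\begin{proof}
Fix $v$ with $\Lambda:=f(v)>A$. Put $N=\int z^2f_*\dd v_*=3+|v|^2$ and $\Omega=\{f>\sqrt\Lambda\}$, so that $|\Omega|\leq\Lambda^{-1/2}$. We keep only the collisions in
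\[
\mathcal C_v=\{(v_*,\sigma):\ f_*\leq\Lambda,\ v'\notin\Omega,\ v'_*\notin\Omega\}.
\]

We first show that the last two conditions remove little. Oberlin and Stein~\cite{OS} proved that the Radon transform $\mathcal Rg(\omega,p)=\int_{y\cdot\omega=p}g\dd S$ is bounded from $L^{4/3}(\R^3)$ to $L^4(\Sb^2\times\R)$. Take $g(y)=|y|\,(f\one_{f\leq\Lambda})(v+y)$. By Jensen's inequality, $\|g\|_{4/3}\leq\Lambda^{1/4}N^{1/2}$. Using~\eqref{eq:carleman} and H\"older's inequality,
\begin{align*}
\iint z^2f_*\one_{f_*\leq\Lambda}\one_\Omega(v')\dd v_*\dd\sigma
&=4\int_{\Sb^2}\int_0^\infty\one_\Omega(v+p\omega)\,p\,\mathcal Rg(\omega,p)\dd p\dd\omega\\
&\leq C\|g\|_{4/3}\Big(\int_\Omega|v'-v|^{-2/3}\dd v'\Big)^{3/4}\leq C\Lambda^{1/4}N^{1/2}|\Omega|^{7/12}\leq CN\Lambda^{-1/24}.
\end{align*}
The same bound holds with $v'_*$ in place of $v'$.

Next we bound the gain term. By the symmetry $\sigma\mapsto-\sigma$ we may restrict to $q\leq p$, which is a disc of area $\pi p^2$ in $\Pi$, on which $z\leq\sqrt2p$. By~\eqref{eq:carleman},
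\[
\iint_{\mathcal C_v}z^2\,b\dd v_*\dd\sigma\leq2\sqrt\Lambda\iint_{q\leq p}z^2f'\dd v_*\dd\sigma\leq C\sqrt\Lambda\int p^2f'\dd v'=CN\sqrt\Lambda .
\]

On $\mathcal C_v$, both $\e f'$ and $\e f'_*$ are at most $\e\sqrt\Lambda\leq\Lambda^{-1/2}\leq\frac12$, so $a\geq\Lambda f_*/4$. Moreover $\Psi(a,b)\geq a\log(a/b)-a+b\geq a\log t-tb$ for every $t>0$. With $t=\Lambda^{1/4}$, the two bounds above give
\[
\iint_{\mathcal C_v}z^2\Psi(a,b)\dd v_*\dd\sigma\geq\frac\pi4\Lambda\log\Lambda\int_{f_*\leq\Lambda}z^2f_*\dd v_*-CN\Lambda^{23/24}\log\Lambda .
\]
We integrate over $\{f>A\}$. Exchanging $v$ and $v_*$ on the set $f_*>f>A$ shows that
\[
\iint_{f>A,\ f_*\leq f}z^2ff_*\log f\dd v\dd v_*\geq\frac12\int_{f>A}Nf\log f\dd v .
\]
The last integral is finite because $f\leq\e^{-1}$. Hence $4\D_\e(f)\geq(\frac\pi8-CA^{-1/24})\int_{f>A}Nf\log f\dd v$, and it remains to choose $A$ large.
\end{proof}

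\subsection{General kernels}
Normalizing $f$ changes $B_0$ and the bounds on $f$ only through the quantities listed in Theorem~\ref{th:general}. Take $k=\beta_+$ and $A\geq\max(1,\|f\|_\infty)$, so that $L_A(f)=0$. Considering $z\leq1$ and $z\geq1$ separately, we see that
\[
\big(z^2\min(1,z)^k\big)^{1+\alpha}\leq B_0^{-1}B\,(1+z^r)^\alpha .
\]
We interpolate with moments, as in~\cite{TV,Villani}. No lower bound on $f$ is needed here, because $(\sqrt a-\sqrt b)^2\leq ff_*+f'f'_*$. H\"older's inequality and~\eqref{eq:D} give
\[
\E_k(f)^{1+\alpha}\leq\frac{\D_\e(f)}{B_0}\Big(8\pi\iint(1+z^r)ff_*\dd v\dd v_*\Big)^\alpha\leq C\|f\|_{L^1_r}^{2\alpha}\,\D_\e(f).
\]
Theorem~\ref{th:general} now follows from Proposition~\ref{prop:key}.\qed

\subsection{Optimality}
We may take $u=0$. Let $m$ be the Fermi-Dirac statistics with the prescribed $\rho$ and $T$, and set
\[
f=m+\frac12\,m\bar m\,\frac{v_1v_2}{|v|^2}.
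\]
Then $\Me=m$, and the ratios $f/m$ and $\bar f/\bar m$ lie in $[\frac12,\frac32]$. Hence $\Psi(a,b)\leq Ca^m$, where $a^m=mm_*\bar m'\bar m'_*$. By Taylor's formula, $H_\e[f|m]\geq c\int(f-m)^2/(m\bar m)\dd v\geq c'\int m\bar m\dd v$. It remains to prove the scale-invariant inequality
\begin{equation}\label{eq:opt}
\iiint z^2a^m\dd v\dd v_*\dd\sigma\leq C\,\Theta\int m\bar m\dd v .
\end{equation}

Suppose first that $\e m(0)\leq e/(1+e)$. Then $\bar m\geq\kappa_0:=1/(1+e)$. So $\int m\bar m\geq\kappa_0\rho$, and $\Theta\geq\frac23\kappa_0\rho T$ as noted after Theorem~\ref{th:quad}. The left-hand side of~\eqref{eq:opt} is at most $24\pi\rho^2T$, which settles this case.

Otherwise, we rescale so that $\e=1$ and $m=1/(1+e^\xi)$, with $\xi=(|v|^2-1)/\theta$ and $\theta<1$. Then $\int m\bar m\dd v\geq c\theta$. Let $F$ be the centred Fermi ball of mass $\rho$, and $r_F$ its radius. Where $0\leq\xi\leq1$ we have $|m-F|\geq\kappa_0$, so
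\[
3\Theta=\int\big||v|^2-r_F^2\big|\,|m-F|\dd v\geq c\,\theta\int_0^1|1+\theta\xi-r_F^2|\dd\xi\geq c'\theta^2 .
\]
Finally, $a^m=\sqrt{a^mb^m}\leq e^{-(|\xi|+|\xi_*|+|\xi'|)/2}$. The mean of $1/s$ over the direction of $v_*$ is $1/\max(|v|,|v_*|)$, so the mean of $z/s$ is at most $2$. By~\eqref{eq:F1} with $k=0$, the left-hand side of~\eqref{eq:opt} equals $\theta^3\int a^m\dd\mu_\theta\leq C\theta^3$. This proves~\eqref{eq:opt} and completes the proof of Theorem~\ref{th:quad}.\qed

\appendix
\section{Technical results}\label{app}

\subsection{The collision measure}
\begin{proof}[Proof of Lemma~\ref{lem:geom}]
In~\eqref{eq:carleman}, use polar coordinates on $\Pi$, centred at its point nearest to the origin, with angle $\tilde\phi$ measured from $v'$. Then $\mathrm dS=\frac\theta2\dd\xi_*\dd\tilde\phi$, and
\begin{equation}\label{eq:F2}
\mathrm d\mu_\theta=\frac{2z}p\min(1,z)^k\dd\lambda_\theta(x)\dd\lambda_\theta(x')\dd\xi_*\dd\tilde\phi,\qquad1+\theta\xi_*\geq\operatorname{dist}(0,\Pi)^2 .
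\end{equation}
By symmetry, every pair of vertices reduces to $(x,x_*)$ or $(x,x')$.

(i) We have $\chi z/s\leq1$ and $\chi z/p\leq2$. The claim follows from~\eqref{eq:F1}, \eqref{eq:F2} and $\xi'_*=\xi+\xi_*-\xi'$.

(ii) Let $t_1$ and $t_2$ be the components of $(v-v_*)/z$ and $\sigma$ along $v+v_*$. On $\mathcal I$ we have $|t_2|\leq\frac12$. The mean of $\cos^2\vartheta$ over $\phi$ is therefore
\[
t_1^2t_2^2+\tfrac12(1-t_1^2)(1-t_2^2)\leq\tfrac12 .
\]
When $3z\geq\max(1,s)$, it follows that $\int\chi\frac{2z}s\min(1,z)^k\dd\phi\geq\frac\pi23^{-k}$. It remains to integrate $\xi'$ over an interval of length $|\xi-\xi_*|/2$.

(iii) Formulas~\eqref{eq:F1} and~\eqref{eq:F2} give the densities, so there is nothing more to prove if $\theta_n=1$. Let $\theta_n\to0$, and fix two vertices in $K_R$ whose directions are not collinear. In~\eqref{eq:F1}, $zs$ has a positive limit. In~\eqref{eq:F2}, $\operatorname{dist}(0,\Pi)\to|\omega-\omega'|/2<1$. In both formulas the constraint is thus satisfied on all of $K_R$ for large $n$, and the other two vertices converge for each value of the remaining energy and angle. The factor $\one_{K_R^4}$ depends only on the energies, so the densities converge almost everywhere.

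They are dominated by $C_R/|\omega+\omega_*|$ and $C_R/|\omega-\omega'|$ respectively, which are integrable on $K_R^2$. Hence they converge in $L^1$. For~\eqref{eq:F1}, the limit is the marginal for $\mu_0$ by definition. As $\Phi$ is arbitrary, the measures on $K_R^4$ converge weakly, with or without the factor $\chi$. This identifies the limit for~\eqref{eq:F2} as well.
\end{proof}

\subsection{Collision invariants}
The next lemma is classical for $\theta=1$. Collision invariants on the sphere are studied in~\cite{AA1}. We include a proof of the local version that we need.

\begin{lemma}\label{lem:inv}
Let $\theta\in\{0,1\}$ and $R\geq1$. If $\psi\in L^1(K_R,\lambda_\theta)$ satisfies $\Delta\psi=0$ $\mu_\theta$-almost everywhere on $K_R^4$, then $\psi$ is a linear combination of $1,v,\xi$.
\end{lemma}

\begin{proof}
The equation is invariant under translations of $v$ if $\theta=1$, and under rotations of $\omega$ and translations of $\xi$ if $\theta=0$. By mollifying on slightly smaller domains, we may assume that $\psi$ is smooth.

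If $\theta=1$, $K_R$ is a ball and collisions are rectangles. Small rectangles give $\nabla^2\psi(e_1,e_2)=0$ whenever $e_1\perp e_2$, so $\nabla^2\psi=g\,\mathrm{Id}$ for some function $g$. For $i\neq j$ we have $\partial_jg=\partial_j\partial_i^2\psi=0$, so $g$ is constant.

If $\theta=0$, the collisions with $\phi=0$ give $\partial_\xi\psi(x)=\partial_\xi\psi(x_*)$ for all $x,x_*$. So $\psi=c\,\xi+y(\omega)$ with $\Delta y=0$. The solutions $y$ form a closed rotation-invariant space, which is therefore spanned by full spaces of spherical harmonics. Test the harmonic $(\omega_3+i\omega_1)^j$ on the collision from $(\pm\sin t,0,\cos t)$ to $(0,\pm\sin t,\cos t)$. The equation becomes $\cos(jt)=\cos^jt$. At order $t^2$, this forces $j\leq1$.
\end{proof}

\subsection{A uniform linear inequality}
The proof below is the usual splitting of a linearized collision operator into a multiplication and a compact part, applied along the sequence $(\theta_n)$.

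\begin{lemma}\label{lem:gap}
Let $R\geq1$. There is $C_R$ such that, for all large $n$ and all $\psi\in L^2(K_R,\lambda_n)$,
\[
\min_{\ell\in\operatorname{span}(1,v,\xi)}\int_{K_R}(\psi-\ell)^2\dd\lambda_n\leq C_R\,\mathcal Q_n(\psi),\qquad\mathcal Q_n(\psi):=\int_{K_R^4}(\Delta\psi)^2\chi\dd\mu_n .
\]
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are unit vectors $\psi_n\in L^2(K_R,\lambda_n)$, orthogonal to $1,v,\xi$, with $\mathcal Q_n(\psi_n)\to0$. We may assume $\psi_n\rightharpoonup\psi$ in $L^2(K_R,\lambda_\infty)$. Expanding the square,
\[
\mathcal Q_n(\psi_n)=4\int_{K_R}\nu_n\psi_n^2\dd\lambda_\infty+\iint_{K_R^2}G_n\,\psi_n\otimes\psi_n\dd\lambda_\infty\dd\lambda_\infty ,
\]
where $\nu_n$ is a one-vertex density and $G_n$ is a signed sum of two-vertex densities. By~\eqref{eq:freq} and Lemma~\ref{lem:geom}(i), $c\leq\nu_n\leq C_R$ and $|G_n|\leq C_R$. By Lemma~\ref{lem:geom}(iii), both converge in $L^1$, so that $G_n$ and $\nu_n\psi$ converge in $L^2$. Consequently
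\[
\mathcal Q_n(\psi_n)=\mathcal Q_\infty(\psi)+4\int_{K_R}\nu_n(\psi_n-\psi)^2\dd\lambda_\infty+o(1).
\]
Thus $\psi_n\to\psi$ strongly and $\mathcal Q_\infty(\psi)=0$. As $\chi>0$ almost everywhere, Lemma~\ref{lem:inv} puts $\psi$ in the span of $1,v,\xi$. But $\psi$ is a unit vector orthogonal to this span, which is a contradiction.
\end{proof}

\end{document}
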